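\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F_{+}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\newcommand{\rf}[2]{#1^{\overline{#2}}}

\title{Positive formulas for structure constants of shifted Jack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1989, Stanley conjectured a positivity property for products of Jack polynomials. Alexandersson--F\'eray and Chen--Sahi extended it to the structure constants $d^\lambda_{\mu\nu}$ of the \emph{shifted Jack polynomials}. We show that the Chen--Sahi conjecture reduces to pairs $\mu\subseteq\lambda$ with no common first row or column. We then prove it, for every $\nu$, for three infinite families of such pairs. These cover the cases where $\lambda/\mu$ is a translated Young diagram, is a rotated Young diagram, or lies in two consecutive rows or columns. We also prove the coefficientwise conjecture of Alexandersson--F\'eray when one factor is a row or a column. Both conjectures remain open in general.
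\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Shifted Jack polynomials}
The \emph{Jack polynomials} $P_\mu$ are a deformation of the Schur functions with a parameter $\alpha=1/\theta$. Stanley \cite[Conjecture 8.3]{Sta89} conjectured that their integral forms satisfy $\langle J_\mu J_\nu,J_\lambda\rangle\in\NN[\alpha]$. The \emph{shifted} (or \emph{interpolation}) \emph{Jack polynomials} of Knop--Sahi and Okounkov--Olshanski are inhomogeneous versions of the $P_\mu$. This paper concerns the positivity of their products.

Let $\Lambda^*$ be the algebra of \emph{shifted symmetric functions} over $\QQ(\theta)$. Its elements are sequences of polynomials in $x_1,\dots,x_N$ of bounded degree, symmetric in the variables $x_i-\theta i$ and compatible with setting $x_N=0$. We view them as functions on partitions. Write $a(s)$ and $l(s)$ for the arm and leg of a box $s$, and set
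\[
h(\mu)=\prod_{s\in\mu}\bigl(a(s)+\theta l(s)+1\bigr),\qquad
j_\mu=\prod_{s\in\mu}\bigl(\alpha a(s)+l(s)+1\bigr)\bigl(\alpha a(s)+l(s)+\alpha\bigr).
\]

\begin{thm}[\cite{KS96,OO97}]\label{thm:KS}
For each partition $\mu$ there is a unique $P^*_\mu\in\Lambda^*$ of degree at most $|\mu|$ with $P^*_\mu(\mu)=h(\mu)$ that vanishes at all other partitions of size at most $|\mu|$. Its top homogeneous component is $P_\mu$, and $P^*_\mu(\lambda)=0$ unless $\mu\subseteq\lambda$.
\end{thm}

\begin{definition}
Put $b_\mu=P^*_\mu/h(\mu)$ and $\binom{\lambda}{\mu}=b_\mu(\lambda)$. The \emph{structure constants} $d^\lambda_{\mu\nu}$ and their \emph{integral forms} $G^\lambda_{\mu\nu}$ are given by
\[
b_\mu b_\nu=\sum_\lambda d^\lambda_{\mu\nu}\,b_\lambda,\qquad
G^\lambda_{\mu\nu}=j_\mu\, j_\nu\, d^\lambda_{\mu\nu}.
\]
\end{definition}

These vanish unless $\mu,\nu\subseteq\lambda$ and $|\lambda|\le|\mu|+|\nu|$. When $|\lambda|=|\mu|+|\nu|$, taking top components gives $G^\lambda_{\mu\nu}=\langle J_\mu J_\nu,J_\lambda\rangle$. Let $\FF\subset\QQ(\theta)$ be the set of quotients of polynomials in $\NN[\theta]$. Its elements are nonnegative at every real $\alpha>0$. In our normalization the two conjectures read as follows.

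\begin{conj}[Chen--Sahi \cite{CS24}]\label{conj:CS}
For all $\lambda,\mu,\nu$ we have $d^\lambda_{\mu\nu}\in\FF$.
\end{conj}

\begin{conj}[Alexandersson--F\'eray \cite{AF19}]\label{conj:AF}
If $\mu$ and $\nu$ are nonempty, then $G^\lambda_{\mu\nu}\in\alpha^2\,\NN[\alpha]$.
\end{conj}

\subsection{Reduced pairs and the main theorem}

\begin{definition}
Let $\mu\subsetneq\lambda$. Delete from both diagrams all rows above the first row that meets $\lambda/\mu$, and then all columns to the left of the first column that meets $\lambda/\mu$. The resulting pair $(\gamma,\delta)$ is the \emph{reduced pair} of $(\lambda,\mu)$. The reduced pair of $(\lambda,\lambda)$ is $(\varnothing,\varnothing)$, obtained by deleting all rows.
\end{definition}

For example, the reduced pair of $\lambda=(7,5,4,3,1)$ and $\mu=(7,3,2,2,1)$ is $\gamma=(3,2,1)$, $\delta=(1)$.

\begin{thm}[Main theorem]\label{thm:main}
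Let $(\gamma,\delta)$ be the reduced pair of $(\lambda,\mu)$. If $d^\gamma_{\delta\eta}\in\FF$ for all $\eta\subseteq\gamma$, then $d^\lambda_{\mu\nu}\in\FF$ for all $\nu$. The hypothesis, and hence the conclusion, holds in each of the following cases:
\begin{enumerate}
\item $\delta$ has at most one row or at most one column;
\item $\gamma$ is a rectangle;
\item $\gamma$ has at most two rows or at most two columns.
\end{enumerate}
\end{thm}

A translated Young diagram has $\delta=\varnothing$. A Young diagram rotated by $180^\circ$ falls under (2), and a shape in two consecutive rows or columns falls under (3). This gives the following.

\begin{cor}
Conjecture \ref{conj:CS} holds for every $\nu$ when $\lambda/\mu$ is a translate of a Young diagram or of a rotated Young diagram, or lies in two consecutive rows or columns. In particular, it holds when $\lambda/\mu$ is connected with at most four boxes.
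\end{cor}

For translated Young diagrams we give a cancellation-free formula, see Theorem \ref{thm:chain}.

\subsection{A formula for one-row factors}

\begin{thm}\label{thm:row}
The constant $G^\lambda_{\mu,(r)}$ vanishes unless $\lambda/\mu$ is a horizontal strip of size $m\le r$. In that case put $m_i=\lambda_i-\mu_i$. Then
\begin{equation}\label{eq:row}
G^\lambda_{\mu,(r)}=\langle J_\mu J_{(m)},J_\lambda\rangle\,\frac{r!}{m!}\,\alpha^{r-m}
\sum_{a}\ \prod_{i=1}^{\ell(\lambda)}\binom{\mu_i-r_{i+1}}{a_i}\prod_{k=0}^{a_i-1}\bigl(1+\alpha(m_i+k)\bigr).
\end{equation}
Here $r_i=\sum_{k\ge i}(m_k+a_k)$, and the sum is over integer vectors $a=(a_1,\dots,a_{\ell(\lambda)})$ with $0\le a_i\le\mu_i-r_{i+1}$ and $r_1=r$. Conjecture \ref{conj:AF} holds whenever $\mu$ or $\nu$ is a single row or a single column.
\end{thm}

\begin{example}
Take $\lambda=(3,1)$, $\mu=(2,1)$ and $r=3$. The vectors $a=(2,0)$ and $a=(1,1)$ contribute $(1+\alpha)(1+2\alpha)$ and $1+\alpha$. Hence
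\[
G^{(3,1)}_{(2,1),(3)}=12\,\alpha^2(1+\alpha)^2\,\langle J_{(2,1)}J_{(1)},J_{(3,1)}\rangle .
\]
\end{example}

\subsection{Comparison with earlier work}
At $\alpha=1$ the structure constants are governed by the Molev--Sagan rule \cite{MS99}, and their positivity follows from the puzzle rule of Knutson--Tao \cite{KT03}. For general $\alpha$, Sahi \cite{Sah11} gave a signed formula for them and proved the positivity of $d^\lambda_{\lambda\nu}=\binom\lambda\nu$. Chen and Sahi \cite{CS24} proved Conjecture \ref{conj:CS} when $\lambda/\mu$ is a single box. These are the reduced pairs $(\varnothing,\varnothing)$ and $((1),\varnothing)$, and they are the only earlier cases we know that allow arbitrary $\nu$ and $\alpha$. Mickler \cite{Mic26} recently proved congruences among the structure constants.

Some of our ingredients are known. Versions of Proposition \ref{prop:pieri} for interpolation Macdonald polynomials appear in work of Rains \cite{Rai05} and Olshanski \cite{Ols19}, and Lemma \ref{lem:complement} is a Jack version of a complementation symmetry in \cite{Rai05}. We include short proofs of both.

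We do not settle either conjecture in full. Our results also give no new case of Stanley's conjecture, since what they add concerns the terms with $|\lambda|<|\mu|+|\nu|$.

\medskip
Section \ref{sec:background} collects background. In Section \ref{sec:recursion} we prove a positive recursion that deletes a common row or column. Section \ref{sec:row} contains the proof of Theorem \ref{thm:row}. In Section \ref{sec:proof} we treat rectangles and two-row diagrams, and finish the proof of the main theorem.

\section{Background on shifted Jack polynomials}\label{sec:background}

\subsection{Notation}
The box $s=(i,j)$ in row $i$ and column $j$ has \emph{content} $c(s)=(j-1)-\theta(i-1)$. We write $\ff un=u(u-1)\cdots(u-n+1)$ and $\rf un=u(u+1)\cdots(u+n-1)$. If $\kappa_1\le L$, then $(L,\kappa)$ is $\kappa$ with a new first row of length $L$.

Let $\psi_{\nu/\eta}$ be the branching coefficient of the Jack polynomials \cite[VI.10]{Mac95}. It is zero unless $\nu/\eta$ is a horizontal strip. In that case it is a quotient of products of hook lengths, so it lies in $\FF$.

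\subsection{Branching and binomial formulas}

\begin{thm}[\cite{Oko98,OO97}]
We have
\begin{equation}\label{eq:branch}
P^*_\nu(x_1,x_2,\dots)=\sum_\eta\psi_{\nu/\eta}\prod_{s\in\nu/\eta}\bigl(x_1-c(s)\bigr)\;P^*_\eta(x_2,x_3,\dots).
\end{equation}
For $\ell(\kappa)\le N$ put $\Omega_\kappa(z)=P_\kappa(z_1,\dots,z_N)/P_\kappa(1^N)$. Then
\begin{equation}\label{eq:binomial}
\Omega_\kappa(1+z_1,\dots,1+z_N)=\sum_\nu\binom\kappa\nu\,\Omega_\nu(z).
\end{equation}
\end{thm}

By homogeneity, \eqref{eq:binomial} also describes translation by $-1$. So the inverse of the matrix with entries $\binom\lambda\kappa$ has entries $(-1)^{|\lambda/\kappa|}\binom\lambda\kappa$. Every function $f$ on partitions has a unique, possibly infinite, expansion in the $b_\lambda$. The coefficient of $b_\lambda$ in $b_\mu f$ is
\begin{equation}\label{eq:D}
D^\lambda_\mu(f)=\sum_{\mu\subseteq\kappa\subseteq\lambda}(-1)^{|\lambda/\kappa|}\binom\lambda\kappa\binom\kappa\mu f(\kappa).
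\end{equation}
Thus $d^\lambda_{\mu\nu}=D^\lambda_\mu(b_\nu)$. The functional $D^\lambda_\mu$ kills every element of $\Lambda^*$ of degree less than $|\lambda/\mu|$.

\subsection{Conjugation and translation}
The next three lemmas are standard.

\begin{lem}\label{lem:content}
For $r\ge1$, the function $S_r(\kappa)=\sum_{s\in\kappa}c(s)^{r-1}$ lies in $\Lambda^*$. It has degree $r$ and top component $p_r/r$.
\end{lem}

\begin{proof}
If $B_r$ is the Bernoulli polynomial, summing along rows gives
\[
rS_r(\kappa)=\sum_i\bigl[B_r(\kappa_i-\theta(i-1))-B_r(-\theta(i-1))\bigr].\qedhere
\]
\end{proof}

\begin{lem}\label{lem:dual}
Both $\binom\lambda\mu$ and $d^\lambda_{\mu\nu}$ are unchanged if we conjugate all partitions and replace $\theta$ by $1/\theta$. Moreover,
\begin{equation}\label{eq:Gdual}
G^{\lambda'}_{\mu'\nu'}(\alpha)=\alpha^{2|\mu|+2|\nu|}\,G^\lambda_{\mu\nu}(1/\alpha).
\end{equation}
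\end{lem}

\begin{proof}
By Lemma \ref{lem:content}, the elements of $\Lambda^*$ of degree at most $n$ are the polynomials in the $S_r$ of weighted degree at most $n$. The operation in the statement multiplies all contents by $-1/\theta$, so it preserves this space of functions. The first assertion follows from the uniqueness in Theorem \ref{thm:KS}. The second follows from $j_{\mu'}(\alpha)=\alpha^{2|\mu|}j_\mu(1/\alpha)$.
\end{proof}

\begin{lem}\label{lem:gauge}
If $\ell(\mu)\le N$, then
\begin{equation}\label{eq:column}
P^*_{\mu+1^N}(x_1,\dots,x_N)=\prod_{i=1}^N\bigl(x_i+\theta(N-i)\bigr)\;P^*_\mu(x_1-1,\dots,x_N-1).
\end{equation}
For each $L$ there are nonzero $\pi_L(\kappa)\in\FF$ such that, for $\kappa_1,\mu_1\le L$,
\begin{equation}\label{eq:gauge}
\binom{(L,\kappa)}{(L,\mu)}=\frac{\pi_L(\kappa)}{\pi_L(\mu)}\binom\kappa\mu .
\end{equation}
\end{lem}

\begin{proof}
The right side of \eqref{eq:column} is shifted symmetric, with top component $P_{\mu+1^N}$. It vanishes at partitions with $x_N=0$. It also vanishes at $\kappa+1^N$ unless $\mu\subseteq\kappa$. This proves \eqref{eq:column}. Hence adding a first column of height $N$ to $\kappa$ and $\mu$ multiplies $\binom\kappa\mu$ by
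\[
\prod_{i=1}^N\frac{\kappa_i+1+\theta(N-i)}{\mu_i+1+\theta(N-i)}.
\]
Taking $N=L$ and applying Lemma \ref{lem:dual} gives \eqref{eq:gauge}.
\end{proof}

\section{A positive recursion for a common row or column}\label{sec:recursion}

In this section we show that $D^\lambda_\mu$ is unchanged, up to a positive scalar, when a common first row is deleted. Combining this with the branching rule gives a recursion without signs.

\begin{definition}
For an integer $L\geq0$ and $\eta\subseteq\nu$, put
\[
R_L(\nu,\eta)=\psi_{\nu/\eta}\,\frac{h(\eta)}{h(\nu)}\prod_{s\in\nu/\eta}\bigl(L-c(s)\bigr),
\]
and put $R_L(\nu,\eta)=0$ if $\eta\not\subseteq\nu$. Let $C_L(\nu,\eta)$ be obtained from $R_L(\nu',\eta')$ by replacing $\theta$ by $1/\theta$.
\end{definition}

\begin{lem}\label{lem:R}
Let $\eta\subseteq\lambda$ and $\lambda_1\le L$. Then $R_L(\nu,\eta)\in\FF$, and it vanishes unless $\nu\subseteq(L,\lambda)$.
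\end{lem}

\begin{proof}
We may assume that $\nu/\eta$ is a horizontal strip, so that $\nu_{i+1}\le\eta_i\le\lambda_i$ for all $i$. If $\nu_1>L$, the strip contains the box $(1,L+1)$. This box has content $L$, so the product vanishes. Otherwise $\nu\subseteq(L,\lambda)$, and each factor is $L-j+1+\theta(i-1)$ with $j\le L$.
\end{proof}

\begin{prop}\label{prop:recursion}
Let $\mu\subseteq\lambda$ and $\lambda_1\le L$. For every $\nu$,
\begin{equation}\label{eq:recursion}
d^{(L,\lambda)}_{(L,\mu),\nu}=\frac{\pi_L(\lambda)}{\pi_L(\mu)}\sum_{\eta\subseteq\lambda}R_L(\nu,\eta)\,d^\lambda_{\mu\eta}.
\end{equation}
The conjugate identity holds for a common first column of height $L$, with $C_L$ in place of $R_L$. In both identities all coefficients lie in $\FF$.
\end{prop}

\begin{proof}
The partitions between $(L,\mu)$ and $(L,\lambda)$ are the $(L,\kappa)$ with $\mu\subseteq\kappa\subseteq\lambda$. Substitute \eqref{eq:gauge} twice in \eqref{eq:D}. The factors $\pi_L(\kappa)$ cancel, leaving
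\[
D^{(L,\lambda)}_{(L,\mu)}(f)=\frac{\pi_L(\lambda)}{\pi_L(\mu)}\,D^\lambda_\mu\bigl(\kappa\mapsto f(L,\kappa)\bigr).
\]
By \eqref{eq:branch}, we have $b_\nu(L,\kappa)=\sum_\eta R_L(\nu,\eta)\,b_\eta(\kappa)$. For $\kappa\subseteq\lambda$, only the terms with $\eta\subseteq\lambda$ survive. This proves \eqref{eq:recursion}. The remaining claims follow from Lemmas \ref{lem:R} and \ref{lem:dual}, since $\FF$ is stable under $\theta\mapsto1/\theta$.
\end{proof}

\begin{thm}\label{thm:chain}
Suppose that the reduced pair of $(\lambda,\mu)$ is $(\gamma,\varnothing)$, obtained by deleting $p$ rows and then $q$ columns. Then
\[
d^\lambda_{\mu\nu}=\binom\lambda\mu\sum\ \prod_{i=1}^{p}R_{\lambda_i}(\eta^{i-1},\eta^{i})\prod_{j=1}^{q}C_{\lambda'_j-p}(\eta^{p+j-1},\eta^{p+j}),
\]
summed over chains $\nu=\eta^0\supseteq\eta^1\supseteq\dots\supseteq\eta^{p+q}=\gamma$. The prefactor and every summand lie in $\FF$.
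\end{thm}

\begin{proof}
Iterate Proposition \ref{prop:recursion}. At the end, $d^\gamma_{\varnothing\eta}$ is $1$ for $\eta=\gamma$ and $0$ otherwise. By \eqref{eq:gauge} and its conjugate, the product of the scalar factors is $\binom\lambda\mu/\binom\gamma\varnothing=\binom\lambda\mu$.

Now apply Lemma \ref{lem:R} and its conjugate along a chain, starting from $\gamma$. A chain of nonzero weight then satisfies all the inclusions imposed in \eqref{eq:recursion}, and its weight lies in $\FF$.
\end{proof}

The case $\lambda=\mu$ recovers the known fact that $\binom\lambda\nu\in\FF$.

\begin{example}
Let $\lambda=(3,2)$, $\mu=(3)$ and $\nu=(2,1)$. The only chain is $(2,1)\supseteq(2)$, and
\[
d^\lambda_{\mu\nu}=\binom{(3,2)}{(3)}R_3\bigl((2,1),(2)\bigr)=\frac{2+4\theta}{2+\theta}\cdot\frac{2(3+\theta)}{2+\theta}.
\]
\end{example}

\section{Multiplication by a row or a column}\label{sec:row}

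We prove Theorem \ref{thm:row} in three steps. We first factor a generating function for the constants $d^\lambda_{\mu,(r)}$. We then expand the factored form with positive coefficients. Finally we keep track of the powers of $\alpha$.

\subsection{A factored generating function}
For $\mu\subseteq\lambda$ put
\[
A_{\lambda,\mu}(u)=\frac{\prod_{s\in\mu}(u-c(s)+\theta)}{\prod_{s\in\lambda}(u-c(s))}.
\]

\begin{prop}\label{prop:pieri}
If $m=|\lambda/\mu|$, then
\begin{equation}\label{eq:pieri}
\sum_{r\ge0}\frac{\rf\theta r}{\ff ur}\,d^\lambda_{\mu,(r)}=\rf\theta m\,d^\lambda_{\mu,(m)}\,A_{\lambda,\mu}(u).
\end{equation}
\end{prop}

\begin{proof}
Consider the function $H(\kappa)=A_{\kappa,\kappa}(u)$, expanded at $u=\infty$ as $\sum_rH_r(\kappa)u^{-r}$. We have
\[
\log H(\kappa)=\sum_{r\ge1}\frac{1}{ru^r}\sum_{s\in\kappa}\bigl(c(s)^r-(c(s)-\theta)^r\bigr).
\]
By Lemma \ref{lem:content}, $H_r\in\Lambda^*$ has degree $r$. Its top component is the degree $r$ part of
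\[
\exp\Bigl(\theta\sum_{k\ge1}\frac{p_k}{k}\Bigr)=\sum_{r\ge0}\frac{\rf\theta r}{r!}\,P_{(r)}.
\]
Since $h((r))=r!$, the difference $H_r-\rf\theta r b_{(r)}$ has degree less than $r$. Therefore
\begin{equation}\label{eq:decay}
D^\lambda_\mu(H)=\rf\theta m\,d^\lambda_{\mu,(m)}\,u^{-m}+O(u^{-m-1}).
\end{equation}

For $\mu\subseteq\kappa\subseteq\lambda$, the quotient $H(\kappa)/A_{\lambda,\mu}(u)$ is a polynomial in $u$. By \eqref{eq:D}, so is $D^\lambda_\mu(H)/A_{\lambda,\mu}(u)$. Since $A_{\lambda,\mu}(u)\sim u^{-m}$, equation \eqref{eq:decay} forces this polynomial to be the constant $\rf\theta m d^\lambda_{\mu,(m)}$. Thus $D^\lambda_\mu(H)$ is the right side of \eqref{eq:pieri}.

The case $\mu=\varnothing$ now says that $H=\sum_r\rf\theta r\,b_{(r)}/\ff ur$. Applying $D^\lambda_\mu$ to this expansion gives the left side.
\end{proof}

\subsection{A positive expansion}

\begin{lem}\label{lem:newton}
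Let $\lambda/\mu$ be a horizontal strip. In the notation of Theorem \ref{thm:row},
\[
A_{\lambda,\mu}(u)=\sum_a\frac1{\ff u{r_1}}\prod_i\binom{\mu_i-r_{i+1}}{a_i}\rf{(\theta+m_i)}{a_i},
\]
summed over all $a$ with $0\le a_i\le\mu_i-r_{i+1}$. In each term $r_1\le\lambda_1$.
\end{lem}

\begin{proof}
We use induction on $\ell(\lambda)$, the case $\lambda=\varnothing$ being trivial. Let $\bar\lambda$ and $\bar\mu$ be obtained by deleting the first rows. Then
\[
A_{\lambda,\mu}(u)=A_{\bar\lambda,\bar\mu}(u+\theta)\,\frac{\ff{(u+\theta)}{\mu_1}}{\ff u{\lambda_1}}.
\]
By induction, the first factor is a combination of terms $1/\ff{(u+\theta)}{r_2}$ with $r_2\le\lambda_2\le\mu_1$. Fix such a term, and put $n=\mu_1-r_2\geq 0$, $v=u-r_2-m_1$ and $w=\theta+m_1$. The Chu--Vandermonde identity gives
\[
\frac{\ff{(u+\theta)}{\mu_1}}{\ff{(u+\theta)}{r_2}\,\ff u{\lambda_1}}
=\frac1{\ff u{r_2+m_1}}\cdot\frac{\ff{(v+w)}n}{\ff vn}
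=\frac1{\ff u{r_2+m_1}}\sum_{a_1=0}^{n}\binom n{a_1}\frac{\rf w{a_1}}{\ff v{a_1}}.
\]
Finally, $\ff u{r_2+m_1}\,\ff v{a_1}=\ff u{r_1}$, where $r_1=r_2+m_1+a_1\le\lambda_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:row}}
Let $\mu\subseteq\lambda$ and $m=|\lambda/\mu|$, and put $Q=G^\lambda_{\mu,(m)}=\langle J_\mu J_{(m)},J_\lambda\rangle$. By Stanley's Pieri rule \cite[Proposition 5.3 and Theorem 6.1]{Sta89}, $Q$ vanishes unless $\lambda/\mu$ is a horizontal strip. In that case it is a product of upper and lower hook lengths, so $Q\in\NN[\alpha]$. The vanishing assertion now follows from \eqref{eq:pieri}.

For a horizontal strip, compare the coefficients of $1/\ff ur$ in Proposition \ref{prop:pieri} and Lemma \ref{lem:newton}. Since $j_{(r)}=\alpha^{2r}r!\,\rf\theta r$, we obtain \eqref{eq:row}. In particular $G^\lambda_{\mu,(r)}\in\NN[\alpha]$.

Now assume $\mu\ne\varnothing$ and $r\ge\max(m,1)$. We claim that
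\begin{equation}\label{eq:powers}
\alpha^2\text{ divides }G^\lambda_{\mu,(r)}\qquad\text{and}\qquad\deg_\alpha G^\lambda_{\mu,(r)}\le2|\mu|+2r-2 .
\end{equation}

\emph{Case $m\ge1$.} The power-sum coefficients of the $J_\kappa$ are polynomials in $\alpha$ \cite{KS97}. The product $J_\mu J_{(m)}$ involves only $p_\rho$ with $\ell(\rho)\ge2$, and $\langle p_\rho,p_\rho\rangle=z_\rho\alpha^{\ell(\rho)}$. So $\alpha^2$ divides $Q$. The same argument for the conjugate partitions, combined with \eqref{eq:Gdual}, gives $\deg Q\le2|\mu|+2m-2$. The other factors in \eqref{eq:row} have total degree at most $2(r-m)$.

\emph{Case $m=0$.} Here $Q=j_\mu$. A corner of $\mu$ contributes the factor $1\cdot\alpha$, so $\alpha$ divides $Q$ and $\deg Q\le2|\mu|-1$. Formula \eqref{eq:row} contains the further factor $\alpha^r$. Each summand has degree at most $r-1$, because the factors with $k=0$ equal $1$.

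This proves \eqref{eq:powers}. Its first half gives Conjecture \ref{conj:AF} for $\nu=(r)$. Its second half, together with \eqref{eq:Gdual}, gives the conjecture for $\nu=(1^r)$. The remaining cases follow by exchanging $\mu$ and $\nu$. \qed

\section{Rectangles, two rows, and the proof of the main theorem}\label{sec:proof}

\subsection{Rectangles}
Fix $\Gamma=(L^N)$. For $\kappa\subseteq\Gamma$, write $\kappa^c=(L-\kappa_N,\dots,L-\kappa_1)$. On the span of the $\Omega_\kappa$ with $\kappa\subseteq\Gamma$, consider the operators
\[
\iota f(z)=(z_1\cdots z_N)^Lf(1/z),\qquad \partial=\sum_i\partial_i,\qquad
U=\iota\,\partial\,\iota=\sum_i\bigl(Lz_i-z_i^2\partial_i\bigr),
\]
where $\partial_i=\partial/\partial z_i$. It is well known that $\iota\,\Omega_\kappa=\Omega_{\kappa^c}$; see \cite[Lemma 3.1]{Saf26} for a proof for Macdonald polynomials. Since $e^{\partial}$ is translation by $1$, formula \eqref{eq:binomial} gives
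\begin{equation}\label{eq:expU}
\prod_i(1+z_i)^L\;\Omega_\mu\Bigl(\frac z{1+z}\Bigr)=e^U\Omega_\mu=\sum_{\kappa\subseteq\Gamma}\binom{\mu^c}{\kappa^c}\Omega_\kappa(z).
\end{equation}

\begin{lem}\label{lem:complement}
For $\mu,\kappa\subseteq\Gamma$ we have $\binom\Gamma\kappa\binom\kappa\mu=\binom\Gamma\mu\binom{\mu^c}{\kappa^c}$.
\end{lem}

\begin{proof}
The function $(P^*_{(1)}-|\mu|)P^*_\mu$ has degree $|\mu|+1$ and vanishes at all partitions of size at most $|\mu|$. Expanding it in the $P^*_\kappa$ and taking top components, we find
\[
p_1P_\mu=\sum_{|\kappa/\mu|=1}\binom\kappa\mu\frac{h(\mu)}{h(\kappa)}P_\kappa .
\]
By \cite[Theorem 3.1]{Sta89}, the operator
\[
\frac12\sum_iz_i^2\partial_i^2+\theta\sum_{i\ne j}\frac{z_i^2}{z_i-z_j}\partial_i
\]
acts on $P_\kappa$ with eigenvalue $\sum_{s\in\kappa}c(s)+\theta(N-1)|\kappa|$. Its commutator with $p_1$ is $\sum_iz_i^2\partial_i+\theta(N-1)p_1$. Hence $U$ adds a box $s$ with the same coefficient as $p_1$, multiplied by $L-c(s)$. That is,
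\[
U\Omega_\mu=\sum_{\kappa\subseteq\Gamma,\ |\kappa/\mu|=1}\binom\kappa\mu\frac{w(\kappa)}{w(\mu)}\,\Omega_\kappa,
\qquad w(\kappa)=\frac{P_\kappa(1^N)}{h(\kappa)}\prod_{s\in\kappa}\bigl(L-c(s)\bigr)\ne0 .
\]
By \eqref{eq:binomial}, the matrix of all binomial coefficients is the exponential of its one-box part. Comparison with \eqref{eq:expU} therefore yields
\[
\binom\kappa\mu w(\kappa)=\binom{\mu^c}{\kappa^c}w(\mu)\qquad\text{for all }\mu,\kappa\subseteq\Gamma.
\]
The case $\kappa=\Gamma$ says that $w(\mu)=\binom\Gamma\mu w(\Gamma)$. Substituting this back proves the lemma.
\end{proof}

\begin{prop}\label{prop:rectangle}
For $\mu,\nu\subseteq\Gamma$ we have $d^\Gamma_{\mu\nu}=\binom\Gamma\mu\binom{\mu}{\nu^c}\in\FF$.
\end{prop}

\begin{proof}
By \eqref{eq:D}, \eqref{eq:binomial} and Lemma \ref{lem:complement},
\begin{align*}
\sum_\nu d^\Gamma_{\mu\nu}\,\Omega_\nu(z)
&=\binom\Gamma\mu\sum_\kappa(-1)^{|\kappa^c|}\binom{\mu^c}{\kappa^c}\Omega_\kappa(1+z)\\
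&=\binom\Gamma\mu\prod_i(1+z_i)^L\sum_\kappa\binom{\mu^c}{\kappa^c}\Omega_{\kappa^c}\Bigl(\frac{-1}{1+z}\Bigr)\\
&=\binom\Gamma\mu\prod_i(1+z_i)^L\;\Omega_{\mu^c}\Bigl(\frac z{1+z}\Bigr).
\end{align*}
Now apply \eqref{eq:expU} with $\mu^c$ in place of $\mu$. Both binomial coefficients lie in $\FF$ by Theorem \ref{thm:chain}.
\end{proof}

\subsection{Two rows}

\begin{prop}\label{prop:tworows}
If $\ell(\lambda)\le2$, then $d^\lambda_{\mu\nu}\in\FF$ for all $\mu$ and $\nu$.
\end{prop}

\begin{proof}
We may work in two variables and assume $\nu_2\le\mu_2$. Define
\[
\Phi f(x)=(x_1+\theta)\,x_2\,f(x_1-1,x_2-1).
\]
By \eqref{eq:column}, we have $\Phi P^*_\kappa=P^*_{\kappa+(1,1)}$.

Let $g$ be $P^*_{(1,1)}$ or some $P^*_{(r)}$, and let $0\le k\le\kappa_2$. Then
\[
P^*_\kappa(x)\,g(x_1-k,x_2-k)=\Phi^k\bigl(P^*_{\kappa-(k,k)}\,g\bigr).
\]
By Theorem \ref{thm:row}, this is an $\FF$-linear combination of polynomials $P^*_\rho$ with $\rho\supseteq\kappa$. So for $k\le\mu_2$, multiplication by $g(x_1-k,x_2-k)$ preserves the $\FF$-span of the $P^*_\kappa$ with $\kappa\supseteq\mu$. By \eqref{eq:column} again,
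\[
P^*_\nu(x)=P^*_{(\nu_1-\nu_2)}(x_1-\nu_2,x_2-\nu_2)\prod_{k=0}^{\nu_2-1}P^*_{(1,1)}(x_1-k,x_2-k).
\]
This is a product of such factors, so $P^*_\mu P^*_\nu$ lies in that span.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The pair $(\lambda,\mu)$ is recovered from $(\gamma,\delta)$ by adding common first columns and then common first rows. By Proposition \ref{prop:recursion}, each $d^\lambda_{\mu\nu}$ is therefore an $\FF$-linear combination of the $d^\gamma_{\delta\eta}$ with $\eta\subseteq\gamma$. This proves the first assertion.

In case (1), these constants lie in $\FF$ by Theorem \ref{thm:row}, or trivially if $\delta$ or $\eta$ is empty. Case (2) is Proposition \ref{prop:rectangle}. Case (3) follows from Proposition \ref{prop:tworows} and Lemma \ref{lem:dual}. \qed

\end{document}
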